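\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cqfd}{\hfill\rule{1ex}{1ex}\medskip}
\newcommand{\pf}{\noindent{\it Proof:} }
\def\cc{\mathbb C}
\def\Ac{\mathscr A}\def\Bc{\mathscr B}\def\Rc{\mathscr R}\def\Jc{\mathscr J}
\def\Pc{\mathscr P}\def\Kc{\mathscr K}\def\Lc{\mathscr L}\def\Gc{\mathscr G}
\def\Hc{\mathscr H}\def\Mc{\mathscr M}\def\Cc{\mathscr C}
\def\Rch{\widehat{\mathscr R}}\def\Jch{\widehat{\mathscr J}}
\def\Om{\Omega}\def\Omh{\widehat\Omega}\def\Th{\widehat T}\def\Dh{\widehat D}
\def\rh{\hat\rho}\def\chih{\widehat\chi}\def\hot{\hat\otimes}
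\def\al{\alpha}\def\la{\lambda}\def\om{\omega}\def\te{\theta}\def\eps{\varepsilon}
\def\nat{\natural}\def\d{\partial}\def\db{\bar\partial}\def\dd{\mathbf d}
\def\bb{\overline b}\def\de{\boldsymbol\delta}\def\gg{\mathfrak g}
\def\ch{\mathrm{ch}}\def\re{\mathrm{Re}\,}\def\hom{\mathrm{Hom}}
\def\Pf{\mathop{\mathrm{Pf}}}\def\res{\mathop{\mathrm{Res}}}

\begin{document}

\begin{center}
{\bf CURVED LIFTINGS AND THE\\ NON-PERIODIC RESIDUE CHERN CHARACTER}
\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove a residue formula for the non-periodic bivariant Chern character of a finitely summable quasihomomorphism. It holds for any quasi-free extension of the target algebra and needs no regularity beyond the boundedness of the commutators with the Dirac operator. With a suitably extended residue, the meromorphic continuation of zeta-functions is not needed either: the formula then holds after pairing with any continuous cyclic cocycle of the target. We also show that Perrot's residue cocycle, so far known to represent the periodic class, yields the non-periodic one.
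\end{abstract}

\section{Introduction}

A $(p+1)$-summable quasihomomorphism $\rho$ between Fr\'echet $m$-algebras $\Ac$ and $\Bc$ has a Chern character $\ch^p(\rho)\in HC^p(\Ac,\Bc)$, see \cite{Ni,P5}. This class is finer than its periodic image, and it is the one needed for regulators and for direct images in multiplicative $K$-theory. Perrot \cite[Theorem 3.5]{P} found local representatives of it over a dense subalgebra $\Ac_0$, extending the formula of Connes and Moscovici \cite{CM95}. His theorem has three limitations.
\begin{enumerate}
\item The explicit residue cocycle is only shown to represent the \emph{periodic} class. The non-periodic class is obtained as the boundary of one particular renormalized eta-cochain.
\item The quasihomomorphism must be \emph{regular} with respect to an extension $\Rc$ of $\Bc$, and $\Rc$ must be quasi-free in order to compute cyclic homology. These requirements conflict. For a non-constant family of operators, regularity holds for the Fedosov algebra, which is not quasi-free, and in general fails for the tensor algebra \cite[Example 3.3]{P}.
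\item The dimension spectrum must be \emph{discrete}.
\end{enumerate}
For $\Bc=\cc$, Carey, Phillips, Rennie and Sukochev \cite{CPRS} weakened the last condition to ``isolated spectral dimension'', keeping regularity; see \cite{CGRS} for the non-unital case. Without that condition they obtain an identity modulo holomorphic functions.\\

We deal with the three points together. Instead of lifting $\rho$ to a homomorphism on the tensor algebra of $\Ac_0$, we lift it to a \emph{linear} map $\rh$ on $\Ac_0$, and put the curvature $\om(a,a')=\rh(aa')-\rh(a)\rh(a')$ into the superconnection. This gives an explicit family of cocycles $\chi(z)$ from the $(b+B)$-complex of $\Ac_0$ to $X(\Rch)$. If $\rho$ is summable and the commutators $[D,\rho(a)]$ have order zero, then for any extension
\be
\chi(z)=c^p+[\d,\eta^{\le p}(z)]+z\,g(z)\ . \label{main}
\ee
Here $c^p$ represents the non-periodic class, $\eta^{\le p}(z)$ is a cochain of order $p$, and $g$ is holomorphic near zero. The finite part of $\chi(z)$ at zero is a sum of residues. Theorem \ref{tres} deduces from (\ref{main}) that it represents $\ch^p(\rho)\in HC^p(\Ac_0,\Bc)$ whenever the zeta-functions continue meromorphically.

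If they do not, we use a linear extension of the finite part. The same conclusion then holds for $\Bc=\cc$, and more generally for a constant Dirac operator with algebraic coefficients. For arbitrary $\Bc$ and $D$ it holds after pairing with any continuous cyclic cocycle of $\Bc$. In particular the Connes--Moscovici formula is valid for regular finitely summable spectral triples with no assumption on the dimension spectrum (Corollary \ref{creg}). Along the way we find that \emph{every} renormalization of the curved eta-cochain which respects the adic filtration gives the non-periodic class (Corollary \ref{cren}).\\

Some restrictions remain. The extended finite part depends on a non-constructive choice, although the resulting class does not. In the absence of meromorphic continuation we do not know whether the pairing with cocycles can always be avoided; Proposition \ref{pno} shows that it cannot be avoided by a universal choice of finite part. Finally, our summability condition replaces the ``finite analytic dimension'' of \cite{P}, whose formulation presupposes regularity, and is not formally implied by it. For this reason we also prove, under exactly the hypotheses of \cite{P}, that Perrot's own cocycle gives the non-periodic class (Theorem \ref{told}).\\

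Several tools are borrowed. Algebra cochains, including the use of curved linear maps, are due to Quillen \cite{Q}. Their bivariant JLO version and the two-parameter superconnection built from $D$ and $F$ are Perrot's \cite{P1,P2,P}, and the transgression goes back to Connes and Moscovici \cite{CM93}. Resolvents were substituted for heat operators by Higson \cite{Hi} and in \cite{CPRS}, where the scalar, regular analogue of (\ref{main}) is proved. The new points are the identification of the curved cocycle with $\ch^p(\rho)$ without applying the periodicity operator, the estimates which replace regularity, and the use of an extended finite part.\\

Section \ref{sbiv} contains the algebraic part. Section \ref{sres} proves the residue formula. Section \ref{sold} treats the cocycle of \cite{P}.

\section{Bivariant Chern character and curved liftings}\label{sbiv}

We use the notation of \cite{P}. Thus $\rho:\Ac\to\Lc(H)\hot\Bc$ is a $(p+1)$-summable quasihomomorphism of parity $p$ mod 2, $F$ is its odd involution, and $\tau$ is the operator supertrace of parity $p$. The dense subalgebra $\Ac_0$ is \emph{discrete}, so cochains on it are not required to be continuous.

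Fix an extension $0\to\Jc\to\Rc\to\Bc\to0$ with continuous linear splitting $\sigma$, and put $\rh=\sigma\rho$. The complex $X(\Rch)$ is filtered by the subcomplexes
\begin{align*}
F^{2k-1}&=\Jch^k\oplus\nat(\Jch^k\dd\Rch+\Jch^{k-1}\dd\Jch)\ ,\\
F^{2k}&=(\Jch^{k+1}+[\Jch^k,\Rch])\oplus\nat\Jch^k\dd\Rch\ .
\end{align*}
We also use the subspaces
$$
W^{2k}=\Jch^k\oplus\nat\Jch^k\dd\Rch\ ,\qquad W^{2k+1}=\Jch^{k+1}\oplus\nat\Jch^k\dd\Rch\ ,
$$
which satisfy $W^{k+1}\subset F^k\subset W^k$. We assume that the $\Jc^k$ are direct summands, that $X(\Rch)$ is an inverse limit of Fr\'echet complexes, and that the $W^k$ are closed. This holds when $\Rc$ is quasi-free. Topological statements are understood modulo each power of $\Jc$.

The $(b+B)$-complex $\Omh\Ac_0$ carries the Hodge filtration $F^k=b\Om^{k+1}\oplus\prod_{w>k}\Om^w$. All total boundaries are written $\d$. A cochain has \emph{order} $p$ if it maps $F^{k+p}$ to $F^k$ for all $k$. Such cochains form a complex $\hom^p$, whose cohomology in parity $p$ is $HC^p(\Ac_0,\Bc)$ when $\Rc$ is quasi-free. For other $\Rc$ we keep this name for the cohomology of $\hom^p$. We say that $f:\Om\Ac_0\to X(\Rch)$ has \emph{defect} $j$ if $f(\Om^w)\subset W^{w-j}$ for all $w$.

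\begin{lemma}\label{lord}
If $f$ and $[\d,f]$ map $\Om^w\Ac_0$ to $F^{w-p-1}$ for all $w$, then $f$ has order $p$. This applies to cocycles of defect $p$ and to cochains of defect $p-1$.
\end{lemma}
\pf $F^{k+p}$ is generated by the $\Om^w$ with $w>k+p$ and by $\d\Om^{k+p+1}$, and $f\d=\pm\d f\pm[\d,f]$. For the last assertion use $W^{w-p}\subset F^{w-p-1}$ and $\d W^k\subset W^{k-1}$. \cqfd

We recall three facts from \cite{CQ} and \cite[\S\S2--3]{P5}. Let $S=T\Ac_0$, with projection $\pi:S\to\Ac_0$, and let $\rho_*$ be the homomorphism on $S$ which extends $\rh$.

First, let $\phi:S\to\Om^2S$ be defined by $\phi(\Ac_0)=0$ and $\phi(xy)=\phi(x)y+x\phi(y)+dx\,dy$. Extend it to forms by
\be
\phi(x_0dx_1\ldots dx_n)=\sum_{i=0}^n(-)^{ni}\phi(x_i)dx_{i+1}\ldots dx_n\,dx_0\ldots dx_{i-1}\ . \label{phi}
\ee
Then $\gamma(x)=\sum_m\phi^m(x)$ and $\gamma(\nat x\dd a)=\sum_m\phi^m(x\,da)$, for $a\in\Ac_0$, define a chain map $X(\Th\Ac_0)\to\Omh\Th\Ac_0$. If $H^j\Om^nS$ is spanned by the forms $x_0dx_1\ldots dx_n$ with $x_i\in(J\Ac_0)^{j_i}$ and $\sum j_i\ge j$, then $\phi(H^j\Om^n)\subset H^{j-1}\Om^{n+2}$.

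Second, $q=\pi\gamma:X(\Th\Ac_0)\to\Omh\Ac_0$ is a homotopy equivalence. The map $q$, a homotopy inverse $e$ and the homotopies can be taken of order zero. We identify the two models of $HC^p(\Ac_0,\Bc)$ through $q$ and $e$.

Third, $\ch^p(\rho)$ is the class of the cocycle $\chih^p\rho_*\gamma$, which has order $p$. Here, with $\varsigma$ running over cyclic permutations,
\begin{align*}
\chih^n_0(x_0dx_1\ldots dx_n)&=(-)^n\tfrac{\Gamma(1+n/2)}{(n+1)!}\sum_\varsigma \mathrm{sgn}(\varsigma)\,\tau'(x_{\varsigma0}[F,x_{\varsigma1}]\ldots[F,x_{\varsigma n}])\ ,\\
\chih^n_1(x_0dx_1\ldots dx_{n+1})&=(-)^n\tfrac{\Gamma(1+n/2)}{(n+1)!}\sum_{i}\tau'\nat(x_0[F,x_1]\ldots\dd x_i\ldots[F,x_{n+1}])\ .
\end{align*}
The functional $\tau'=\frac12\tau(F[F,\ ])$ extends $\tau$ and kills every $[F,y]$. It is a supertrace on products which contain at least $p$ commutators with $F$ and whose other factors commute with $F$ modulo $\Lc^{p+1}$. The traces act on the operator factor, vanish on multiples of $\dd F$, and satisfy $\d\tau=(-)^p\tau\d$.\\

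An \emph{algebra of symbols} in the sense of \cite[\S3]{P} is an increasing family of Fr\'echet spaces $\Pc_\al$ of operators, with continuous products $\Pc_\al\times\Pc_\beta\to\Pc_{\al+\beta}$ and $1,F\in\Pc_0\subset\Lc(H)$. It comes with an even element $|D|\in\Pc_1\hot\Bc^+$ commuting with $F$. The resolvent of $|D|$ is holomorphic and bounded in $\Pc_{-1}\hot\Bc^+$ on a half-plane $\re\zeta\le\eps'$ with $\eps'>0$, and $|D|^z\in\Pc_{\re z}\hot\Bc^+$. One puts $D=F|D|$.

\begin{definition}\label{dsum}
The quasihomomorphism is \emph{summable} if there are a number $d\in(p,p+1)$ and an increasing family of Fr\'echet spaces $\Kc_\al\subset\Pc_\al$, with continuous inclusions and continuous left and right products $\Pc_\al\times\Kc_\beta\to\Kc_{\al+\beta}$, such that
\begin{itemize}
\item $\Kc_{-1}\subset\Lc^{p+1}(H)$ and $\Kc_{-d}\subset\Lc^1(H)$ continuously, and $\tau[\Pc_\al,\Kc_\beta]=0$ for $\al+\beta\le-d$;
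\item $\rho(a)\in\Kc_0\hot\Bc$ and $[F,\rho(a)]\in\Kc_{-1}\hot\Bc$ for all $a\in\Ac_0$.
\end{itemize}
\end{definition}
On a closed manifold one takes $\Kc=\Pc$; the ideal $\Kc$ allows for non-compact situations. We assume summability until the end of section \ref{sres}. An element of $\Pc_\al\hot\Jch^k$ is said to have \emph{symbol degree} $\al$ and \emph{adic degree} $k$.\\

We now turn to algebra cochains. Let $\mathfrak A$ be $\Ac_0$ or $S$, and let $\Cc$ be the bar coalgebra of $\mathfrak A^+$. Linear maps from $\Cc$ to $\Pc\hot\Rch^+$, or to one-forms over it, multiply by convolution with Koszul signs, and $\de$ is the differential dual to $b'$. There is an even derivation $\db$ from these to the maps on $\Om_1\Cc=\Cc\otimes\mathfrak A^+\otimes\Cc$. The cotrace $\flat:\Om\mathfrak A\to\Om_1\Cc$ is
$$
\flat(x_0dx_1\ldots dx_m)=\sum_{i=0}^m(-)^{m(i+1)}(x_{i+1},\ldots,x_m)\otimes x_0\otimes(x_1,\ldots,x_i)\ .
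$$
Let $r:\mathfrak A^+\to\Pc\hot\Rch^+$ be a unital \emph{linear} map with even values. For maps $f,f'$ on $\Cc$ and $g$ on $\Om_1\Cc$ one has \cite{Q,P1}
\be
\begin{gathered}
(\de g)\flat=-(-)^{|g|}g\flat\, b\ ,\qquad \bb\,\nat(g\,\dd f)\flat=(-)^{|g|}[g,f]\flat\ ,\\
\nat[f,g]\flat=0\ ,\qquad (f\,\db r\,f')\flat\, B=\db(ff')\flat\ .
\end{gathered}\label{rules}
\ee
The third rule concerns one-forms. In the fourth, $f$ and $f'$ are even and vanish on strings containing the unit.

For an odd element $T\in\Pc\hot\Rch^+$ put
$$
\te=r+T\ ,\qquad \Theta=\de\te+\te^2=T^2+[T,r]+\om\ ,\qquad \om(x,y)=r(xy)-r(x)r(y)\ .
$$
If $R=(\la+T^2)^{-1}$ exists, then $G=(\la+\Theta)^{-1}$ is given on each string by a finite Neumann series. Put $M=G\,\db r\,G$. If $\te$ depends on a parameter $v$, put $M'=M\dot\te G-G\dot\te M$. Define
$$
\mu_0=M\flat\ ,\quad \mu_1=\nat(M\dd\te)\flat\ ,\quad \nu_0=M'\flat\ ,\quad \nu_1=\nat(M'\dd\te)\flat\ .
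$$
These are sums of \emph{words} $\pm RA_1R\ldots A_NR$, followed in the odd components by $\dd r$ or $\dd T$.

\begin{lemma}\label{lQ}
With $L=-\d/\d\la$ one has
\begin{gather*}
L(\bb\mu_1-\mu_0b)=\mu_0B\ ,\qquad \nat\dd\mu_0=L\mu_1b+\mu_1B\ ,\\
L(\dot\mu_0+\bb\nu_1+\nu_0b)+\nu_0B=0\ ,\qquad L(\dot\mu_1+\nu_1b)+\nat\dd\nu_0+\nu_1B=0\ .
\end{gather*}
\end{lemma}
\pf Let $\nabla=\de+\te$. Then $[\nabla,G]=0$, $\db\Theta=[\nabla,\db r]$ and $\dd\Theta=-[\nabla,\dd\te]$. Hence $[\nabla,M]=-\db G$ and $[\nabla,M\dd\te]=M\dd\Theta-\db G\,\dd\te$. By (\ref{rules}) this reads
$$
\bb\mu_1-\mu_0b=\db G\flat\ ,\qquad \mu_1b=\nat(M\dd\Theta-\db G\,\dd\te)\flat\ .
$$
Since $G^2=LG$, the last rule in (\ref{rules}) gives
$$
\mu_0B=L\db G\flat\ ,\qquad \mu_1B=L\nat(\db G\,\dd\te+G\,\dd\db r)\flat\ .
$$
Using $\dd G=-G\,\dd\Theta\,G$ and rotating factors under $\nat$, we find $\nat\dd\mu_0=L\nat(M\dd\Theta+G\,\dd\db r)\flat$. The first two identities follow.

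Now repeat the computation with $\de+dv\,\d_v$ in place of $\de$. Then $\Theta$ becomes $\Theta+dv\,\dot\te$, $\mu$ becomes $\mu+dv\,\nu$, and $dv\,\dot\mu$ is added to the terms containing $b$. As $\bb$ and $\dd$ anticommute with $dv$, the coefficients of $dv$ are the last two identities. \cqfd

Only commutators between factors of the displayed words were discarded. The identities therefore survive the application of any trace which kills these commutators.

Take first $T=uF$, with $r$ of symbol degree $0$ and $[F,r]$ of symbol degree $-1$, both valued in $\Kc$ on $\mathfrak A$. Replace $(\la+u^2)^{-N-1}$ by $e^{-u^2}/N!$. This substitution commutes with $\d_u$ and turns $L$ into the identity. Let $\mu^{(n)}$ and $\nu^{(n)}$ be the coefficients of $u^ne^{-u^2}$, with $\dd F=0$; they collect the words with $n$ commutators $[F,r]$. For $n\ge p$, $n\equiv p$ mod 2, and parameter $v=u$, define
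$$
c^n(r)=\Gamma(1+\tfrac n2)\,\tau'\mu^{(n)}\ ,\qquad \eta^{n+1}(r)=(-)^p\,\tfrac12\Gamma(1+\tfrac n2)\,\tau\nu^{(n+1)}\ .
$$
In Lemma \ref{lQ}, take the coefficient of $u^n$ in the first line and of $u^{n+1}$ in the second. Each discarded commutator is a commutator with $F$, or is of trace class, or involves no isolated factor $F$ and at least $p$ commutators with $F$. Thus $\tau'$ kills it, and
\be
[\d,c^n]=0\ ,\qquad c^n-c^{n+2}=[\d,\eta^{n+1}]\ . \label{tra}
\ee
If $r$ is a homomorphism then $\om=0$, and rotating the factors in each word shows that $c^n(r)=\chih^n r$.

When no argument is written we mean $r=\rh$. Then $\om$ consumes two letters and has adic degree one, so $c^p$ has defect $p$. By (\ref{tra}), $c^p=[\d,\eta^{>p}]$ for the improper cochain $\eta^{>p}=\sum_{n\ge p}\eta^{n+1}$.\\

To compare $c^p$ with $\chih^p\rho_*\gamma$ we need the leading term of $\gamma$. Put
$$
V^w=\sum_{n+2j\ge w}H^j\Om^nS\ ,\qquad \gg=\bigoplus_{j\ge0}(J\Ac_0)^j/(J\Ac_0)^{j+1}\ .
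$$
An element of $V^w$ has a leading term in $V^w/V^{w+1}\subset\Om\gg$. Let $\Gc\subset\Om\gg$ be the subalgebra generated by $\gg$ and $d\Ac_0$, and let $\kappa$ be the Karoubi operator.

\begin{lemma}\label{lgam}
Let $x\in\Om^w\Ac_0$. Then $\gamma e(x)\in V^w$, and its leading term $\bar\xi$ lies in $\Gc+(1-\kappa)\Om\gg$. If $bx=0$, then $\bar\xi\in\Gc+b\,\Om\gg$.
\end{lemma}
\pf The element $e(x)$ has parity $w$ and lies in $F^{w-1}$. It is therefore a sum of terms $y$ (if $w=2j$) or $\nat y\,\dd a$ (if $w=2j+1$) with $y\in(J\Ac_0)^j$. The map $\phi$ preserves $V^w$ and induces a map $\bar\phi$ on $\Om\gg$. Hence $\gamma e(x)\in V^w$ and $\bar\xi=\sum_m\bar\phi^m(g_0)$ with $g_0\in\Gc$.

On $\gg$ the map $\bar\phi$ is a derivation, because the term $dx\,dy$ has higher adic degree. It kills $\Ac_0$ and sends the generator $aa'-a\otimes a'$ to $-da\,da'$. So $\bar\phi(\gg)\subset\Gc$. Let $\iota$ be the odd derivation of $\Om\gg$ with $\iota(y)=0$ and $\iota(dy)=\bar\phi(y)$. It vanishes on $\Gc$. The derivation $\iota d+d\iota$ equals $\bar\phi$ on $\gg$ and kills $d\Ac_0$, so it preserves $\Gc$. Thus $\iota d\,\Gc\subset\Gc$.

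Moving $dx_0\ldots dx_{i-1}$ to the front in (\ref{phi}) shows that $\bar\phi\equiv\iota d$ modulo $(1-\kappa)\Om\gg$. Moreover $\bar\phi\kappa=\bar\phi$, since (\ref{phi}) factors through $B$. The first claim follows by induction on $m$.

If $bx=0$, then $(b+B)\gamma e(x)=\gamma e(Bx)\in V^{w+1}$. Hence $b\bar\xi=0$ and $(1-\kappa)\bar\xi=bd\bar\xi$. On $\Om^n\gg/b\Om^{n+1}\gg$, $n\ge1$, the operator $\kappa$ is the cyclic permutation of the $n$ one-form factors. It has finite order, fixes $\bar\xi$ and preserves the image of $\Gc$. Averaging over its powers gives the second claim. \cqfd

\begin{proposition}\label{pcomp}
The cocycle $c^p$ represents $\ch^p(\rho)$ in $HC^p(\Ac_0,\Bc)$.
\end{proposition}
\pf Identify $S$ with the even forms over $\Ac_0$, endowed with the Fedosov product $xy-dx\,dy$. For $s\in[0,1]$ let $r_s=s^k\rho_*$ on $\Om^{2k}\Ac_0$. Then $r_1=\rho_*$, $r_0=\rh\pi$, and $\dot r_s$ vanishes on $\Ac_0$. For $x\in\Om^{2k}$ and $y\in\Om^{2l}$ the curvature is
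$$
\om_s(x,y)=s^{k+l}(1-s)\,\rho_*(dx\,dy)\ .
$$
So $r_s$ and $\dot r_s$ preserve the adic degree, and $\om_s$ raises it by one. Lemma \ref{lQ} with parameter $s$ gives
$$
\chih^p\rho_*-c^p\pi=[\d,h]\ ,\qquad h=(-)^{p+1}\Gamma(1+\tfrac p2)\int_0^1\tau'\nu^{(p)}ds\ .
$$
A word of $h$ contains $r_s(x_0)$, one factor $\dot r_s$, $p$ commutators, and some number $k$ of curvatures. In the odd component it also contains one $\dd r_s$. On $H^j\Om^nS$ it has adic degree $l=j+k$, so its trace lies in $F^{2l-1}$. The weight $w=n+2j$ equals $p+1+2l$ in the even component and $p+2+2l$ in the odd one. Thus $f=h\gamma e$ satisfies
\be
f(\Om^w\Ac_0)\subset F^{w-p-3}\ . \label{crude}
\ee
We claim that for Hochschild cycles $x\in\Om^w\Ac_0$ one has more:
\be
f(x)\in N_w:=F^{w-p-1}+\d F^{w-p-2}\ . \label{fine}
\ee
Modulo $N_w$ we may drop words of adic degree $l+1$. We may also rotate the factors of a word. In the odd component this is allowed by $\nat$. In the even one the error is $\tau'[X,Y]=\pm\bb\,\tau'\nat(X\dd Y)\in\d F^{2l-1}$. Rotate each word so that $r_s(x_0)$ comes first.

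Modulo higher adic degree, $r_s$ induces a homomorphism on $\gg$. With respect to it, $[F,r_s]$, $\dot r_s$ and $\dd r_s$ are derivations, and $\om_s$ is a Hochschild $2$-cocycle by the Bianchi identity. They are thus $\gg$-bimodule maps on $\Om^1\gg$ or $\Om^2\gg$. So, modulo $N_w$, the map $h$ acts on leading terms as a trace composed with a sum of tensor products of bimodule maps. It therefore kills $b\Om\gg=[\Om\gg,\gg]$. It also kills $\Gc$, because each tensor product contains the factor $\dot r_s$, which vanishes on $d\Ac_0$. Now (\ref{fine}) follows from Lemma \ref{lgam}.

Since $\Ac_0$ is discrete, we can choose a complement $\Hc_w$ of $b\Om^{w+1}$ in $\ker b\cap\Om^w$, and a contraction of $(\Om\Ac_0,b)$ onto $\bigoplus\Hc_w$. Apply the homological perturbation lemma to $B$. It puts on $\Hc=\prod\Hc_w$ a differential which raises the degree. It also gives a homotopy equivalence $i:\Hc\to\Omh\Ac_0$, such that $i(x)-x$ has degree at least $w+2$ for $x\in\Hc_w$. With $F^k\Hc=\prod_{w>k}\Hc_w$, the map $i$, its inverse and the homotopy have order zero.

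By (\ref{crude}) and (\ref{fine}), $fi(\Hc_w)\subset N_w$. Choose linear maps $m:\Hc_w\to F^{w-p-2}$ with $(fi-\d m)(\Hc_w)\subset F^{w-p-1}$. As $\d$ raises the degree on $\Hc$, also $m\d(\Hc_w)\subset F^{w-p-1}$. So $fi-[\d,m]$ has order $p$. Its boundary is $(\chih^p\rho_*\gamma-c^pq)ei$, and $ei$ is a homotopy equivalence of order zero. \cqfd

\begin{corollary}\label{cren}
If $\eta_R-\eta^{>p}$ has defect $p-1$, then $[\d,\eta_R]$ has order $p$ and represents $\ch^p(\rho)\in HC^p(\Ac_0,\Bc)$.
\end{corollary}
\pf Combine Lemma \ref{lord} and Proposition \ref{pcomp}. \cqfd

This covers every way of defining the divergent components $\eta^{n+1}$, $n\le p-2$, by a renormalized trace which preserves the filtration $W$. No condition on $D$ is involved.

\section{Resolvents, finite parts and residues}\label{sres}

Put $Q=|\Dh|=\sigma|D|$ and $\Dh=FQ$.

\begin{lemma}\label{lres}
For $0\le t\le1$, the family $(1+|\zeta|)^t(\zeta-Q)^{-1}$, $\re\zeta\le0$, is bounded in $\Pc_{t-1}\hot\Rch^+$.
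\end{lemma}
\pf Consider first $\varrho=(\zeta-|D|)^{-1}$. The case $t=0$ is a hypothesis, and $t=1$ follows from $\zeta\varrho=1+|D|\varrho$. For $0<t<1$ write
$$
|D|^{1-t}\varrho=\frac{\sin\pi t}{\pi}\int_0^\infty y^{-t}\,|D|(y+|D|)^{-1}\varrho\ dy\ .
$$
In $\Pc_0\hot\Bc^+$ the integrand is $O(y^{-t}(1+\max(y,|\zeta|))^{-1})$. So the integral is $O((1+|\zeta|)^{-t})$, and it remains to multiply by $|D|^{t-1}$. Finally $(\zeta-Q)^{-1}=\sigma(\varrho)\sum_kE^k$, where $E=Q\sigma(\varrho)-\sigma(|D|\varrho)$ is bounded in $\Pc_0\hot\Jc$. \cqfd

For $u,\la\ge0$ put $T=\Dh+uF$, $Q_u=Q+u$ and $\Lambda=1+u+\sqrt\la$. Then
$$
R=(\la+T^2)^{-1}=(Q_u+i\sqrt\la)^{-1}(Q_u-i\sqrt\la)^{-1}
$$
is $O(\Lambda^{\beta-2})$ in symbol degree $-\beta$, for $0\le\beta\le2$. For a word $Z=RA_1R\ldots A_NR$ define
$$
I^\al Z=\frac1{\Gamma(\al+k)}\int_0^\infty\la^{\al+k-1}L^kZ\,d\la\quad(k\gg0)\ ,\qquad
\langle A_1,\ldots,A_N\rangle_s=I^{N+1-s}Z\ .
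$$
Integration by parts shows that this is independent of $k$, and $I^{\al+1}L=I^\al$. One has $\langle1,\ldots,1\rangle_s=\Gamma(s)Q_u^{-2s}/N!$.

Suppose that the $A_i$, together with a possible last factor $\dd A$, are independent of $u$ and have total symbol degree $o$, and that one of them lies in $\Kc$. Put $\beta=\max(0,o+d)$. Then $L^kZ$ has $N+1+k$ resolvents, and is $O(\Lambda^{\beta-2(N+1+k)})$ in symbol degree $-d$. Rescaling $\la$ by $(1+u)^2$ shows that the trace is holomorphic for $2\re s>\beta$, with
\be
\tau\langle A_1,\ldots,A_N\rangle_s=O\big((1+u)^{\beta-2\re s}\big) \label{est}
\ee
locally uniformly in $s$.

Take $r=\rh$ and parameter $v=u$. On $m$-forms, for $i=0,1$, put
\begin{gather*}
\mu_i(z,u)=\tau I^{2-z+(m-i)/2}\mu_i\ ,\qquad \nu_i(z,u)=\tau I^{2-z+(m-i+1)/2}\nu_i\ ,\\
\chi(z)=\frac{\mu(z,0)}{\Gamma(z)}\ ,\qquad \eta(z)=\frac{(-)^p}{\Gamma(z)}\int_0^\infty\nu(z,u)\,du\ .
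\end{gather*}
In each word the index $s$ is $z$ plus half the number of factors $[T,\rh]$, $F$ and $\dd\Dh$. Explicitly, with brackets at $u=0$,
\be
\chi_0(z)(a_0da_1\ldots da_m)=\frac1{\Gamma(z)}\sum_{j=0}^m(-)^{j(m-1)}\sum(-)^{N-1}\tau\langle A_1,\ldots,A_N\rangle_{z+n/2}\ . \label{chi}
\ee
The inner sum runs over the ways of cutting $(a_{m-j+1},\ldots,a_m,a_0,\ldots,a_{m-j})$ into $N$ consecutive blocks of one or two letters. The letter $a_0$ stands alone and gives $\rh(a_0)$. Each of the $n$ other single letters gives $[\Dh,\rh(a)]$, and each pair gives $\om(a,a')$.

The component $\chi_1(z)$ is the sum of two such expressions. In the first, the trace is replaced by $\tau\nat(\langle\ldots\rangle_{z+(n+1)/2}\,\dd\Dh)$. In the second, $j<m$, the last letter is set aside before cutting, and the trace is replaced by $\tau\nat(\langle\ldots\rangle_{z+n/2}\,\dd\rh(a_{m-j}))$.\\

It remains to define the finite part. Let $\Mc$ be the field of germs of meromorphic functions on half-planes $\re z>a$, as $a\to+\infty$. Let $\Mc_0$ be the subfield of those which extend meromorphically to some half-plane $\re z>-\eps$. Choose an $\Mc_0$-linear projection $\Pi:\Mc\to\Mc_0$. For $f\in\Mc$ let $\Pf f$ and $\res f$ be the constant term and the residue of $\Pi f$ at zero. They have their usual meaning on $\Mc_0$. They extend to $\Mc\otimes X(\Rch)$, the algebraic tensor product, by acting on the first factor.

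\begin{theorem}[Residue formula]\label{tres}
Let $\rho$ be a summable quasihomomorphism such that $[D,\rho(a)]\in\Kc_0\hot\Bc$ for all $a\in\Ac_0$, and let $\Rc$ be any extension as in section \ref{sbiv}. Then $\chi(z)$ and $\eta(z)$ are holomorphic for $2\re z>d$, and $\chi(z)=[\d,\eta(z)]$. The identity (\ref{main}) holds with $\eta^{\le p}(z)$ of defect $p-1$ and $g$ holomorphic for $2\re z>d-p-1$. Consequently:
\begin{enumerate}
\item[(i)] The cochain $\Pf\chi(z)$ is a cocycle of order $p$ representing $\ch^p(\rho)\in HC^p(\Ac_0,\Bc)$ in each of the following cases:
\begin{itemize}
\item the values of $\eta(z)$ continue meromorphically to a half-plane containing zero;
\item $D\in\Pc_1\otimes1$ and $\rho(\Ac_0)$ lies in the algebraic tensor product $\Kc_0\otimes\Bc$, for instance $\Bc=\cc$.
\end{itemize}
\item[(ii)] In all cases, let $\psi:X(\Rch)/F^k\to\cc$ be a continuous cocycle of parity $k$. Then $\Pf\psi\chi(z)$ represents $\psi\circ\ch^p(\rho)$ in $HC^{k+p}(\Ac_0)$.
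\end{enumerate}
\end{theorem}
Since $1/\Gamma(z)=z/\Gamma(z+1)$, the finite part of (\ref{chi}) is the sum of the residues of the functions $\pm\tau\langle A_1,\ldots,A_N\rangle_{z+n/2}/\Gamma(z+1)$. Any term which is holomorphic near zero drops out, and in this sense the formula is local.\\

\pf Write $[T,\rh(a)]=X(a)+Y(a)+uU(a)$, where
\begin{gather*}
X(a)=\sigma[D,\rho(a)]\in\Kc_0\hot\Rc\ ,\qquad U(a)=[F,\rh(a)]\in\Kc_{-1}\hot\Rc\ ,\\
Y(a)=[\Dh,\rh(a)]-X(a)\in\Kc_1\hot\Jc\ .
\end{gather*}
Expand all words accordingly; on a given form there are finitely many. Suppose that a word contains $x$ factors $X$, $y$ factors $Y$, $f$ factors $uU$, and $\epsilon\in\{0,1\}$ factors $\dd\Dh$. Let $j=0$ for a word of $\mu$ and $j=1$ for a word of $\nu$. Then
$$
o=y+\epsilon-f\ ,\qquad 2s=2z+x+y+f+\epsilon+j\ .
$$
By (\ref{est}), the trace of the word, including its factor $u^f$, is
\be
O\big((1+u)^{c-j-2\re z}\big)\ ,\qquad c=\max(-x-y-\epsilon,\ d-x-f)\le d\ , \label{est2}
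\ee
and it is holomorphic for $2\re z>c-f-j$. Hence for $2\re z>d$ the integral defining $\eta(z)$ converges, and $\mu(z,u)\to0$ as $u\to\infty$.

Apply a high power of $L$ to the identities of Lemma \ref{lQ}, so that every word and every discarded commutator is in the domain of $\tau$. Then take traces and integrate in $\la$, for $\re z$ large. The exponents of $I$ were chosen so that $I^{\al+1}L=I^\al$ absorbs the operators $L$. We get
$$
[\d,\mu(z,u)]=0\ ,\qquad \d_u\mu(z,u)=-(-)^p[\d,\nu(z,u)]\ .
$$
Integration in $u$ gives $\chi(z)=[\d,\eta(z)]$.

Let $\eta^{\le p}(z)$ be the sum of the words of $\eta(z)$ with $x+f\le p$. Each $\om$ consumes two letters and raises the filtration $W$ by two. Each $Y$ consumes one letter and raises it by two. The factor $\dd\rh$ consumes one letter and raises it by one, and $\dd\Dh$ consumes none and raises it by one. So a word has defect $x+f-y-\epsilon$. Its supertrace vanishes unless $1+x+y+f+\epsilon\equiv p$ mod 2. In particular $x+f=p$ forces $y+\epsilon\ge1$. Thus $\eta^{\le p}(z)$ has defect $p-1$.

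Now consider the words with $x+f\ge p+1$, and put $t=p+1-d\in(0,1)$. If $x+y+\epsilon\ge1$, then $c\le-t$. By (\ref{est2}) the integral over $u$ is holomorphic for $2\re z>-t$. After division by $\Gamma(z)$ it vanishes at zero.

There remain the words with $x=y=\epsilon=0$ and $f\ge p+1$. We compare $R$ with the scalar $R_0=(\la+(1+u)^2)^{-1}$:
$$
R-R_0=-R_0\,(Q-1)(Q_u+1+u)R\ .
$$
One has $2Q_uR=(Q_u+i\sqrt\la)^{-1}+(Q_u-i\sqrt\la)^{-1}$. By Lemma \ref{lres}, both $Q_uR$ and $(1+u)R$ are $O(\Lambda^{-t})$ in symbol degree $t-1$. So $R-R_0$ is $O(\Lambda^{-2-t})$ in symbol degree $t$.

Replace the resolvents of $L^kZ$ by $R_0$, one at a time. Each error term has symbol degree $t-f\le-d$, and carries an extra factor $\Lambda^{-t}$. As in (\ref{est}), it contributes $O((1+u)^{-1-t-2\re z})$ to $\nu(z,u)$. So its contribution to $\eta(z)$ is again holomorphic for $2\re z>-t$ and vanishes at zero. The term with scalar resolvents is the corresponding term of $(-)^p\tau\nu^{(f)}$, multiplied by
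$$
\frac{\Gamma(z+\frac{f+1}2)}{\Gamma(z)}\int_0^\infty\frac{u^f\,du}{(1+u)^{2z+f+1}}
=\frac{\Gamma(z+\frac{f+1}2)\,\Gamma(2z)\,f!}{\Gamma(z)\,\Gamma(2z+f+1)}\ .
$$
This function is holomorphic for $2\re z>-1$ and equals $\frac12\Gamma(\frac{f+1}2)$ at zero. That is the normalization of $\eta^f$.

Thus $\eta(z)-\eta^{\le p}(z)$ is holomorphic for $2\re z>-t$, with value $\eta^{>p}$ at zero. Taking its boundary proves (\ref{main}).

In the first case of (i), $\eta^{\le p}(z)$ is meromorphic. In the second, the trace of each word lies in $\Mc\otimes X(\Rch)$. In both cases $\Pf$ commutes with $\d$ and preserves the $W^k$. So
$$
\Pf\chi(z)=c^p+[\d,\Pf\eta^{\le p}(z)]\ ,
$$
and Corollary \ref{cren} applies.

For (ii), compose (\ref{main}) with $\psi$ and apply the scalar functional $\Pf$. This gives
$$
\Pf\psi\chi(z)=\psi c^p\pm\big(\Pf\psi\eta^{\le p}(z)\big)\circ(b+B)\ .
$$
As $\psi$ kills $W^{k+1}$, the cochain $\Pf\psi\eta^{\le p}(z)$ vanishes on $\Om^w$ for $w\ge k+p$. Proposition \ref{pcomp} finishes the proof. \cqfd

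When regularity does hold, the brackets expand into ordinary zeta-functions. Let $\delta=[Q,\ ]$. Call $\rho$ \emph{regular} if for all $k,n$ and $x\in\rho_*(J\Ac_0)^k$, the elements $\delta^nx$ and $\delta^n[\Dh,x]$ lie in $\sum_{l=0}^n\Kc_l\hot\Jch^{k+l}$. This is \cite[Definition 3.2]{P} with $\Kc$ in place of $\Pc$. Write $A^{(k)}$ for the $k$-th iterated commutator of $A$ with $\Dh^2$. For $k=(k_1,\ldots,k_N)$ put $|k|=\sum k_i$ and
$$
C(k)^{-1}=k_1!\ldots k_N!\,(k_1+1)(k_1+k_2+2)\ldots(|k|+N)\ .
$$

\begin{corollary}\label{creg}
Suppose in addition that $\rho$ is regular. Then in $\Pf\chi(z)$, or in $\Pf\psi\chi(z)$, the contribution of $\tau\langle A_1,\ldots,A_N\rangle_{z+n/2}$ is the pro-finite sum
$$
\sum_k(-)^{|k|}C(k)\,\res\,\frac{\Gamma(z+|k|+\frac n2)}{\Gamma(z+1)}\,\tau\big(A_1^{(k_1)}\ldots A_N^{(k_N)}|\Dh|^{-2(z+|k|)-n}\big)\ ,
$$
and likewise with a last factor $\dd\rh$ or $\dd\Dh$. If the dimension spectrum is discrete in the sense of \cite[Definition 3.4]{P}, the first case of Theorem \ref{tres}(i) applies. For $\Bc=\cc$ the formula represents $\ch^p(\rho)$ whatever the dimension spectrum.
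\end{corollary}
\pf Move the resolvents to the right using
$$
RA=AR-R[Q_u^2,A]R\ ,\qquad [Q_u^2,A]=\delta^2A+2(\delta A)Q_u\ .
$$
Note that $U=([\Dh,\rh]-F\delta\rh)Q^{-1}$. By regularity, modulo a fixed power of $\Jc$, the symbol degrees of all the $\delta^nA_i$ are bounded independently of $n$. Each commutator adds a resolvent, which increases $2s$ by two. Up to this fixed bound, it adds at most one power of $Q$ or of $u$. By (\ref{est}), after finitely many steps the remainders are holomorphic near zero, also after integration in $u$. They do not contribute to the finite part, because of the factor $1/\Gamma(z)$.

At $u=0$, the coefficient of $A_1^{(k_1)}\ldots A_N^{(k_N)}R^{N+|k|+1}$ is $(-)^{|k|}(N+|k|)!\,C(k)$. Moreover
$$
I^{N+1-s}R^{N+|k|+1}=\frac{\Gamma(s+|k|)}{(N+|k|)!}\,Q^{-2s-2|k|}\ .
$$
This gives the formula. For $\eta(z)$ we use in addition
$$
\int_0^\infty u^lQ_u^{-w}du=\frac{l!\,\Gamma(w-l-1)}{\Gamma(w)}\,Q^{l+1-w}\ .
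$$
So, up to a holomorphic remainder, $\eta(z)$ is a finite combination of the zeta-functions of \cite[Definition 3.4]{P}, with meromorphic coefficients. \cqfd

For $\Bc=\Rc=\cc$ the curvature vanishes. We then get the Connes--Moscovici cocycle as written in \cite{P}, with each zeta-function $\zeta$ replaced by $\Pi\zeta$.

\begin{example}
\textup{Let $\Bc=C^\infty(M)$ with $M$ compact, and $\Rc=T\Bc$. Let $H$ be the sum of two copies of the $L^2$-sections of a bundle over a closed manifold of even dimension $p$, and let $F$ exchange them. Let $\Kc_\al=\Pc_\al$ be the operators of order $\al$ in the Sobolev scale. Take for $|D|$ a smooth family of positive invertible elliptic operators of order one with scalar principal symbol, acting equally on both copies. Take $\rho=\rho_+\oplus\rho_-$, where $\rho_\pm(a)$ are families of pseudodifferential operators of order zero with the same principal symbol. Then $[F,\rho(a)]$ has order $-1$ and $[D,\rho(a)]$ has order zero, so Theorem \ref{tres} applies. If the family $|D|$ is not constant, $T\Bc$-regularity fails in general \cite[Example 3.3]{P}.}
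\end{example}

One could hope to merge (i) and (ii) by constructing a vector-valued finite part which commutes with the boundary. This is impossible in general, already for the map $b:\Om^1\Bc\to\Bc$.

\begin{proposition}\label{pno}
Let $\Bc$ be a Banach algebra such that $b:\Om^1\Bc\to\Bc$ has non-closed range. Consider holomorphic functions on right half-planes with values in $\Om^1\Bc$ or $\Bc$. No finite part defined on all of them commutes with $b$ and gives the value at zero on the functions holomorphic for $\re z>-1$.
\end{proposition}
\pf Choose $v_n\in\Om^1\Bc$ of norm $e^n$ modulo $\ker b$, with $\|v_n\|\le2e^n$ and $\|bv_n\|\le e^{-n}$. For $(t_n)\in\ell^1$, the function $v(z)=\sum t_ne^{-nz}v_n$ is holomorphic for $\re z>1$, and $bv(z)$ extends to $\re z>-1$. If such a finite part existed, $\sum t_nbv_n=b\Pf v$ would always lie in the range of $b$. By the closed graph theorem we would get a bounded map $\ell^1\to\Om^1\Bc/\ker b$ sending the $n$-th basis vector to $v_n$. This is absurd. \cqfd

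An example is $\Bc=\ell^1\oplus\ell^1\oplus\ell^1$ with the product $(x,y,w)(x',y',w')=(0,0,(x_ny'_n/n)_n)$.

\section{The residue cocycle over the tensor algebra}\label{sold}

We now drop Definition \ref{dsum} and adopt the hypotheses of \cite[Theorem 3.5]{P}: $\rho$ is $\Rc$-regular, has analytic dimension $p$, and has discrete dimension spectrum. Let $\chi_R$ be the residue cocycle on $\Omh\Th\Ac_0$ of that theorem; we omit $\rho_*$ from the notation. It is given by the formula of Corollary \ref{creg}, with $\rho_*$ in place of $\rh$ and with $\om=0$. Its component $\chi^n_R$ acts on $\Om^n$ and $\Om^{n+1}$.

The proof in \cite{P} establishes that $\chi_R-\chih^p=[\d,f]$, where $f=\sum_{n\equiv p+1}f^n$ and $f^n$ acts on $\Om^n$ and $\Om^{n+1}$. On $H^j$, both $f^n$ and $\chi^n_R$ are built from zeta-functions of operators which have adic degree $j+l$ and symbol degree at most $l-n$, for various $l\ge0$. For $n>p$ only residues of these functions occur; in $f^n$ they are the ``counterterms'' of \cite{P}. Traces of adic degree $k$ lie in $F^{2k-1}$.

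\begin{theorem}\label{told}
Under these hypotheses, $\chi_R\gamma e:\Omh\Ac_0\to X(\Rch)$ has order $p$ and represents the non-periodic class $\ch^p(\rho)\in HC^p(\Ac_0,\Bc)$.
\end{theorem}
\pf A residue vanishes in symbol degree below $-p$. So $f^n$ and $\chi^n_R$ raise the adic degree by at least $\max(0,n-p)$. A form in $H^j\Om^n$ or $H^j\Om^{n+1}$ has weight at most $n+1+2j$. Hence these components map $V^w$ into $F^{w-n-2+2\max(0,n-p)}$, which lies in $F^{w-p-1}$ when $n\ne p$. The even part of $\chi^p_R$ also maps $V^w$ into $F^{w-p-1}$, since there the weight is $p+2j$.

Consider the odd part of $\chi^p_R$ on $H^j\Om^{p+1}S$, with $w=p+1+2j$, and work modulo $F^{2j+1}$. The terms with $|k|>0$ or with $\dd\Dh$ have symbol degree below $-p$, and drop out. For the same reason, the power of $|\Dh|$ can be moved past the factors $x_0$ and $[\Dh,x_i]$. (For $p=0$ one has a finite part, but such a commutator carries a factor $z$.) What remains is a graded trace applied to
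$$
\sum_i x_0[\Dh,x_1]\ldots\dd x_i\ldots[\Dh,x_{p+1}]\ .
$$
This expression is the part linear in $\dd$ of the homomorphism on $\Om S$ defined by the derivation $[\Dh,\ ]+\dd$. So the trace kills $(1-\kappa)\Om\gg$, which consists of graded commutators. It maps $\Gc$ into $\nat\Jch^j\dd\Rch\subset F^{2j}$, because there $\dd$ falls only on elements of $\Ac_0$. Since $2j=w-p-1$, Lemma \ref{lgam} gives $\chi_R\gamma e(\Om^w\Ac_0)\subset F^{w-p-1}$.

The same inclusion holds for $f\gamma e$, by the first paragraph. It holds for $\chih^p\gamma e$, which has order $p$. By Lemma \ref{lord}, $\chi_R\gamma e$ and $f\gamma e$ have order $p$, and $\chi_R\gamma e-\chih^p\gamma e=[\d,f\gamma e]$. \cqfd

\begin{thebibliography}{CPRS}
\bibitem[CGRS]{CGRS} A. Carey, V. Gayral, A. Rennie, F. Sukochev: Index theory for locally compact noncommutative geometries, arXiv:1107.0805.
\bibitem[CPRS]{CPRS} A. Carey, J. Phillips, A. Rennie, F. Sukochev: The Chern character of semifinite spectral triples, {\it J. Noncommut. Geom.} {\bf 2} (2008) 141--193.
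\bibitem[CM1]{CM93} A. Connes, H. Moscovici: Transgression and the Chern character of finite-dimensional $K$-cycles, {\it Comm. Math. Phys.} {\bf 155} (1993) 103--122.
\bibitem[CM2]{CM95} A. Connes, H. Moscovici: The local index formula in noncommutative geometry, {\it GAFA} {\bf 5} (1995) 174--243.
\bibitem[CQ]{CQ} J. Cuntz, D. Quillen: Cyclic homology and nonsingularity, {\it J. Amer. Math. Soc.} {\bf 8} (1995) 373--442.
\bibitem[H]{Hi} N. Higson: The local index formula in noncommutative geometry, {\it ICTP Lecture Notes} {\bf 15} (2004).
\bibitem[N]{Ni} V. Nistor: A bivariant Chern character for $p$-summable quasihomomorphisms, {\it K-Theory} {\bf 5} (1991) 193--211.
\bibitem[P1]{P1} D. Perrot: A bivariant Chern character for families of spectral triples, arXiv:math-ph/0103016.
\bibitem[P2]{P2} D. Perrot: Retraction of the bivariant Chern character, arXiv:math-ph/0202016.
\bibitem[P3]{P5} D. Perrot: Secondary invariants for Fr\'echet algebras and quasihomomorphisms, arXiv:0804.1042.
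\bibitem[P4]{P} D. Perrot: Quasihomomorphisms and the residue Chern character, arXiv:0804.1048.
\bibitem[Q]{Q} D. Quillen: Algebra cochains and cyclic cohomology, {\it Publ. Math. IH\'ES} {\bf 68} (1988) 139--174.
\end{thebibliography}

\end{document}
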